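\documentclass[oneside]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathrm F}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Noncommutative Littlewood-Paley-Stein inequalities]{A variational proof of the noncommutative Littlewood-Paley-Stein inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $1<p<\infty$, and let $\alpha_p,\beta_p$ be the best constants in the lower and upper Littlewood-Paley-Stein inequalities for Poisson semigroups subordinated to symmetric diffusion semigroups on semifinite von Neumann algebras. We give a short proof that
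\[
p\lesssim\alpha_p\lesssim\max\{p,p'\}\quad\text{and}\quad \beta_p\approx\max\{p,p'\}.
\]
This contains the theorem of Wei and Zhang, and lowers their bounds $p^2$ and $p'^3$ to the optimal orders $p$ and $p'$. The upper bounds come from one sequence of weights, obtained by maximizing a concave trace functional. No dilation, singular integral, holomorphic functional calculus, maximal theorem or martingale inequality is used.
\end{abstract}

\maketitle

\section{Introduction}

This article gives a short proof, with a sharper conclusion, of the theorem of Wei and Zhang \cite{WZ} on the growth of the constants in the noncommutative Littlewood-Paley-Stein inequalities.

We begin with the classical situation. Let $G^P$ be the square function of the Poisson semigroup subordinated to a symmetric diffusion semigroup on a measure space, and let $\F$ be the projection onto the fixed points. Stein \cite{S} proved that
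\[
a_p^{-1}\|f-\F f\|_p\le\|G^P(f)\|_p\le b_p\|f\|_p,\qquad 1<p<\infty .
\]
Q.~Xu \cite{X} showed that the best $b_p$ has order $\max\{p^{1/2},p'\}$ and that $a_p\lesssim p$ for large $p$. Z.~Xu and Zhang \cite{XZ} showed that the latter order is optimal. More recently, Lai, Li and Li \cite{LLL} obtained the order $\max\{p^{1/2},p'\}$ for the diffusion semigroup itself, and Mei \cite{M2} showed that $a_p$ stays bounded as $p\to1$.

Now let $\M$ be a von Neumann algebra with a normal semifinite faithful trace $\tau$. By a \emph{Markov map} we mean a normal unital completely positive map on $\M$ which is selfadjoint with respect to $\tau$. A \emph{noncommutative symmetric diffusion semigroup} is a $w^*$-continuous semigroup $\{T_t\}_{t\ge0}$ of Markov maps with $T_0=\mathrm{id}$. Its subordinated Poisson semigroup is
\begin{equation}\label{sub}
P_t=\int_0^\infty\rho_t(s)T_s\,ds,\qquad \rho_t(s)=\frac{t}{2\sqrt\pi}\,s^{-3/2}e^{-t^2/4s}.
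\end{equation}
Write $P_t'=\frac{\partial}{\partial t}P_t$ and $D_t=tP_t'$. The column and row square functions are
\[
G_c(x)=\Big(\int_0^\infty|D_tx|^2\frac{dt}t\Big)^{1/2},\qquad G_r(x)=G_c(x^*),
\]
and
\[
\|x\|_{p,P}=\begin{cases}\max\{\|G_c(x)\|_p,\|G_r(x)\|_p\},&2\le p<\infty,\\
\inf\{\|G_c(y)\|_p+\|G_r(z)\|_p: x=y+z\},&1<p<2.\end{cases}
\]
Let $\alpha_p,\beta_p$ be the least constants such that, for all $\M$ and all such semigroups,
\begin{equation}\label{LPS}
\alpha_p^{-1}\|x-\F x\|_p\le\|x\|_{p,P}\le\beta_p\|x\|_p,\qquad x\in L_p(\M).
\end{equation}
(In \cite{WZ} the fixed points are discarded, so that $\F=0$; see Remark \ref{fixed}.) Inequalities of this form go back to Junge, Le Merdy and Xu \cite{JLX}. The main theorem of \cite{WZ} states that
\begin{equation}\label{WZ}
p\lesssim\alpha_p\lesssim\max\{p^2,p'\}\quad\text{and}\quad\max\{p,p'\}\lesssim\beta_p\lesssim\max\{p,p'^3\}.
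\end{equation}
We prove the following.

\begin{thm}\label{main}
Let $1<p<\infty$. Then
\[
p\lesssim\alpha_p\lesssim\max\{p,p'\}\quad\text{and}\quad\beta_p\approx\max\{p,p'\}.
\]
\end{thm}

Thus \eqref{WZ} holds, and moreover $\alpha_p\approx p$ as $p\to\infty$ and $\beta_p\approx p'$ as $p\to1$. We do not determine the order of $\alpha_p$ as $p\to1$.

For $1<p<2$ one also considers the smaller quantity $[x]_{p,P}$, in which the function $t\mapsto D_tx$, rather than $x$, is split into a column part and a row part. Let $\widetilde\alpha_p,\widetilde\beta_p$ be the corresponding constants in \eqref{LPS}.

\begin{corollary}\label{cor}
For $1<p<2$ we have $\widetilde\alpha_p\lesssim p'$ and $\widetilde\beta_p\approx p'$.
\end{corollary}

The proof of \eqref{WZ} in \cite{WZ}, the only one we know of, dilates the semigroup to a group of isometries and transfers the problem to the operator-valued singular integrals of \cite{MP}. It also uses the maximal ergodic theorem of \cite{JX2}, the functional calculus of \cite{JLX}, and the optimal constants in the noncommutative Burkholder-Gundy inequalities. Our proof stays inside $\M$. For a positive function $y$ and $1<q<2$, a natural weight is given by the backward recursion $m_n=\max\{P_{2^n}y,\,P_{2^n}m_{n+1}\}$. Two operators need not have a maximum. However, the scalar $\max\{a,b\}$ is the point where $q'am^{q-1}-m^q$ is largest on $\{m\ge b\}$, and this description makes sense under a trace. With the resulting weights, both ranges of $p$ reduce to telescoping sums.

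Several ingredients come from earlier work. The function $q'am^{q-1}-m^q$ is, up to a factor, Burkholder's function for Doob's inequality \cite{B}. Obtaining a maximal estimate from an extremal problem goes back to Yeadon \cite{Y}, and the spectral projections of our weights play the role of Cuculescu's projections \cite{C}. The splitting in Section \ref{small} is modelled on that of Randrianantoanina \cite{R} for martingales. Combining a maximal weight with the convexity of the $L_q$-norm is Stein's method \cite{S}; see \cite{LLL} for a telescoping form, and \cite{RX} for noncommutative convexity estimates. Mei \cite{M1,M2} used monotone weights and the monotonicity of $P_t/t$ in his study of $H_1$-BMO duality. Related telescoping proofs of maximal inequalities appear in \cite{SZ,GHR}. The examples for the lower bounds are known, and are credited where they occur.

Section \ref{prelim} contains the elementary facts on $P_t$, the lower bounds, and the construction of the weights. Sections \ref{large} and \ref{small} give the upper bounds for large and small exponents respectively.

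We write $A\lesssim B$ if $A\le CB$ for an absolute constant $C$, also when $A,B$ are positive operators, and $A\approx B$ if $A\lesssim B\lesssim A$. The conjugate exponent of $p$ is $p'$.

\section{Preliminaries}\label{prelim}

\subsection{Noncommutative $L_p$-spaces}
We write $L_p=L_p(\M)$ and refer to \cite{PX} for background. The set $\mathcal S_+$ of positive elements of $\M$ whose support has finite trace is dense in $L_p^+$ for $p<\infty$. For $1<p<\infty$, the duality of column spaces \cite[Chapter 2]{JLX} gives
\begin{equation}\label{col}
\|G_c(x)\|_p=\sup\Big\{\Big|\int_0^\infty\tau(f_s^*D_sx)\frac{ds}s\Big|:\ \Big\|\Big(\int_0^\infty|f_s|^2\frac{ds}s\Big)^{1/2}\Big\|_{p'}\le1\Big\},
\end{equation}
where $f$ may be restricted to $L_{p'}$-valued step functions with compact support in $(0,\infty)$. In particular, $x\mapsto\|G_c(x)\|_p$ is weakly lower semicontinuous on $L_p$.

Let $0<\gamma<1<q<\infty$. The map $a\mapsto a^\gamma$ from $L_q^+$ to $L_{q/\gamma}^+$ is continuous, increasing and concave, and
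\begin{equation}\label{power}
a^\gamma=\frac{\sin\pi\gamma}\pi\int_0^\infty\big(1-s(a+s)^{-1}\big)s^{\gamma-1}\,ds .
\end{equation}
A Markov map $T$ is a contraction on every $L_p$. It satisfies the Kadison-Schwarz and Jensen inequalities \cite{Ch}, which extend from $\M$ by density:
\begin{equation}\label{KS}
|Tx|^2\le T|x|^2\quad(x\in L_p,\ p\ge2),\qquad T(a^\gamma)\le(Ta)^\gamma\quad(a\in L_q^+).
\end{equation}
Finally, the inequalities of H\"older and Young give
\begin{equation}\label{Young}
\|b\|_q^q\ge\|a\|_q^q+q\,\tau\big(a^{q-1}(b-a)\big),\qquad a,b\in L_q^+ .
\end{equation}

\subsection{The Poisson semigroup}
By \eqref{sub}, the map $t\mapsto P_t$ is smooth in operator norm on every $L_p$, and $D_t$ is uniformly bounded there. The semigroup law gives $P'_{s+t}=P_sP'_t$ and $P''_{s+t}=P'_sP'_t$. Since $\rho_t/t$ decreases in $t$,
\begin{equation}\label{Harnack}
P_sa\le\frac st\,P_ta,\qquad s\ge t>0,\ a\ge0 .
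\end{equation}

\begin{lemma}\label{split}
If $t\ge2h>0$, then $P_h+hP_t'$ and $P_h-hP_t'$ are Markov maps. Consequently,
\begin{equation}\label{var}
h^2|P_t'x|^2\le P_h|x|^2-|P_hx|^2,\qquad x\in L_p,\ p\ge2 .
\end{equation}
\end{lemma}

\begin{proof}
With $\sigma=t^2/4s$,
\[
\frac{h\,|\partial_t\rho_t(s)|}{\rho_h(s)}=|1-2\sigma|\,e^{-(t^2-h^2)/4s}\le|1-2\sigma|\,e^{-3\sigma/4}\le1 .
\]
Hence $\rho_h\pm h\,\partial_t\rho_t$ are probability densities, which proves the first assertion. Averaging the Kadison-Schwarz inequalities for the two maps gives \eqref{var}.
\end{proof}

For $1<p<\infty$ we have the reproducing formula
\begin{equation}\label{repr}
x-\F x=4\int_0^\infty D_t^2x\,\frac{dt}t,\qquad x\in L_p,
\end{equation}
as an improper integral in $L_p$. Indeed, $4\int_a^bD_t^2\frac{dt}t=[D_t-P_t]_{t=2a}^{2b}$. These operators are uniformly bounded on $L_1$ and $\M$, and tend strongly to $1-\F$ on $L_2$ by the spectral theorem. By H\"older's inequality and density they converge strongly on $L_p$.

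It follows that $\tau((x-\F x)^*y)=4\int_0^\infty\tau((D_tx)^*D_ty)\frac{dt}t$ for $x\in L_p$ and $y\in L_{p'}$. Therefore
\begin{equation}\label{pair}
|\tau((x-\F x)^*y)|\le4\|G_c(x)\|_p\|G_c(y)\|_{p'},
\end{equation}
and likewise for rows. Splitting the element with the smaller exponent into a column part and a row part, we obtain
\begin{equation}\label{dual}
\alpha_p\le4\beta_{p'},\qquad 1<p<\infty .
\end{equation}

\subsection{The lower bounds}
We use the semigroup attached to a filtration in \cite{XZ}. The two test elements are the Hilbert matrix, as in \cite{JX}, and the classical martingale with a single jump.

\begin{proposition}\label{lower}
For $1<p<\infty$ we have $\alpha_p\gtrsim p$ and $\beta_p\gtrsim\max\{p,p'\}$.
\end{proposition}

\begin{proof}
Let $E_0,\dots,E_N=\mathrm{id}$ be the trace preserving conditional expectations of a filtration of a finite-dimensional algebra, and let $d_k=E_k-E_{k-1}$. For $K>1$, the map $T_t=E_0+\sum_{k=1}^Ne^{-tK^{2k}}d_k$ is a convex combination of the $E_k$, so these maps form a symmetric diffusion semigroup. Here $\F=E_0$, $P_t=E_0+\sum_ke^{-tK^k}d_k$, and
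\[
G_c(x)^2=\sum_{j,k}\frac{K^{j+k}}{(K^j+K^k)^2}(d_jx)^*d_kx\ \longrightarrow\ \frac14\sum_k|d_kx|^2\qquad(K\to\infty).
\]

Let $p\ge2$. First take the $N\times N$ matrices with $N=\lceil e^p\rceil$. Let $E_k$ keep the diagonal and the upper left $k\times k$ corner. Let $x_{ij}=1/(i-j)$ for $i\ne j$ and $x_{ii}=0$. Hilbert's inequality gives $\|x\|_p\le\pi N^{1/p}\lesssim1$. If $\ell$ is the lower triangular part of $x$, then
\[
\sum_k|d_kx|^2\ge\sum_k|e_{kk}\,d_kx|^2=|\ell|^2 .
\]
Testing on the constant vector gives $\|\ell\|_p\ge\|\ell\|_\infty\ge\log N-1\ge p-1$. Hence $\beta_p\gtrsim p$.

Next let $N=\lceil p^2\rceil$, and let $\varepsilon_1,\dots,\varepsilon_N$ be independent $\{0,1\}$-valued variables of mean $1/p$, with their natural filtration. Define $x$ by $E_0x=0$ and
\[
d_kx=(1/p-\varepsilon_k)\prod_{j<k}(1-\varepsilon_j).
\]
Then $\sum_k|d_kx|^2\le1+N/p^2\le3$. If all $\varepsilon_k$ vanish, then $x=N/p\ge p$. Thus $\|x\|_p\ge p(1-1/p)^{N/p}\gtrsim p$, and $\alpha_p\gtrsim p$.

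Now let $p<2$. By \eqref{dual}, $\beta_p\ge\alpha_{p'}/4\gtrsim p'$. If $N=1$ and $E_0x=0$, then $G_c(x)=|x|/2$, so $\alpha_p\ge2$.
\end{proof}

\begin{rem}\label{fixed}
The lower bounds persist if only semigroups with $\F=0$ are allowed. Tensor $T_t$ with $e^{-t\varepsilon\Delta}$, where $\Delta$ is the positive discrete Laplacian on $\mathbb Z$, and replace $x$ by $x\otimes\delta_0$. Each test element above has $E_0x=0$, and $(K^{2k}+\varepsilon\Delta)^{1/2}-K^k$ tends to $0$ in norm on $\ell_1(\mathbb Z)$ as $\varepsilon\to0$. Expanding in powers of this difference shows that the square functions converge in $L_p$ to the original ones.
\end{rem}

\subsection{The weights}\label{weights}
From now on $1<q<2<p<\infty$ are conjugate exponents. We put
\[
\kappa=q-1,\qquad\theta=2-q,\qquad r=\frac q\theta=\Big(\frac p2\Big)',\qquad c=\frac{\sin\pi\kappa}\pi .
\]
Note that $\kappa+\theta=1$, $1/\kappa\le p$ and $c\ge\kappa\theta$. Fix an integer $N\ge1$ and $y\in\mathcal S_+$ with $\|y\|_q=1$. Set
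\[
Q_n=P_{2^n},\qquad y_n=Q_ny,\qquad\text{so that}\quad y_{n+1}=Q_ny_n .
\]

\begin{lemma}\label{key}
There exist $m_n\in L_q^+$, $|n|\le N$, such that
\begin{enumerate}[\rm(i)]
\item $Q_nm_{n+1}\le m_n$ for $-N\le n<N$;
\item $\|m_n\|_q\le9p/\theta$;
\item $ey_ne\le\lambda$ whenever $\lambda>0$ and $e=\one_{[0,\lambda]}(m_n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $L_q^+$ consider
\[
U_n(m)=p\,\tau(y_nm^\kappa)-\|m\|_q^q .
\]
This function is continuous and concave, and tends to $-\infty$ as $\|m\|_q\to\infty$. Since $L_q$ is reflexive, it attains its maximum on every nonempty closed convex subset of $L_q^+$. Put $m_{N+1}=0$, and for $n=N,N-1,\dots,-N$ let $m_n$ maximize $U_n$ on $\{m\ge Q_nm_{n+1}\}$. Then (i) holds.

By \eqref{KS}, $\tau(y_n(Q_nm)^\kappa)\ge\tau(y_nQ_n(m^\kappa))=\tau(y_{n+1}m^\kappa)$. Since $Q_n$ is also a contraction,
\[
U_n(m_n)\ge U_n(Q_nm_{n+1})\ge U_{n+1}(m_{n+1})\ge\dots\ge U_{N+1}(0)=0 .
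\]
H\"older's inequality now gives $\|m_n\|_q\le p$.

Write $m=m_n$ and $R_s=(m+s)^{-1}$. For $b\in\mathcal S_+$ and $\delta>0$ we have $U_n(m+\delta b)\le U_n(m)$. By \eqref{power}, \eqref{Young} and $q/p=\kappa$, this implies
\[
c\int_0^\infty\tau\Big(y_n\,\frac{R_s-(m+\delta b+s)^{-1}}\delta\Big)s^\kappa\,ds\le\kappa\,\tau\big((m+\delta b)^\kappa b\big).
\]
The integrand is nonnegative, so we may restrict the integral to $[\lambda,2\lambda]$. There the quotient tends uniformly to $R_sbR_s$ as $\delta\to0$. Since $b$ is arbitrary and $\kappa/c\le1/\theta$, we get
\[
\int_\lambda^{2\lambda}R_sy_nR_s\,ds\le\theta^{-1}\lambda^{-\kappa}m^\kappa .
\]
Let $R=\lambda^{-1}\int_\lambda^{2\lambda}R_s\,ds$. Expanding $\int_\lambda^{2\lambda}(R_s-R)y_n(R_s-R)\,ds\ge0$ gives
\[
Ry_nR\le\theta^{-1}\lambda^{-1-\kappa}m^\kappa .
\]
On the range of $e=\one_{[0,\lambda]}(m)$ we have $R\ge1/(3\lambda)$ and $m^\kappa\le\lambda^\kappa$. Multiplying on both sides by $R^{-1}e$ yields $ey_ne\le9\lambda/\theta$. It remains to replace every $m_n$ by $(9/\theta)m_n$.
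\end{proof}

Our weights are $w_n=m_n^\theta\in L_r^+$. From (i), (ii), \eqref{KS} and the boundedness of $\theta^{-\theta}$, we obtain
\begin{equation}\label{w}
Q_nw_{n+1}\le w_n\quad\text{and}\quad\|w_n\|_r\le(9p/\theta)^\theta\lesssim p .
\end{equation}

\begin{lemma}\label{dom}
We have $y_n^\theta\lesssim p\,w_n$ for $|n|\le N$.
\end{lemma}

\begin{proof}
Let $\pi_k=\one_{(2^{k-1},2^k]}(m_n)$, $k\in\mathbb Z$. By (iii), $y_n$ vanishes on the kernel of $m_n$, and $\|y_n^{1/2}\pi_k\|_\infty\le2^{k/2}$. By Jensen's inequality, $\|y_n^s\pi_k\|_\infty\le2^{ks}$ for $0\le s\le1/2$. Hence, for $1/2\le\gamma<1$ and $j\le k$,
\[
\|\pi_jy_n^\gamma\pi_k\|_\infty\le\|\pi_jy_n^{1/2}\|_\infty\|y_n^{\gamma-1/2}\pi_k\|_\infty\le2^{\gamma(j+k)/2}\,2^{-(1-\gamma)|j-k|/2}.
\]
The final bound holds for $j>k$ too, by taking adjoints. Schur's test gives
\[
y_n^\gamma\lesssim\frac1{1-\gamma}\sum_k2^{\gamma k}\pi_k\le\frac2{1-\gamma}\,m_n^\gamma .
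\]
If $\theta\ge1/2$, take $\gamma=\theta$. Otherwise take $\gamma=1/2$ and raise both sides to the power $2\theta<1$.
\end{proof}

In both remaining sections we cut $(0,\infty)$ into the intervals $I_n=[5\cdot2^n,10\cdot2^n)$, $n\in\mathbb Z$.

\section{The upper estimate for $2\le p<\infty$}\label{large}

We prove that $\beta_p\lesssim p$. For $p=2$ the spectral theorem gives $\|x\|_{2,P}=\frac12\|x-\F x\|_2$, so let $p>2$. Since $G_r(x)=G_c(x^*)$, it suffices to treat $G_c$.

\subsubsection*{Step 1: Discretization}
For $x\in L_p$ put $x_n=Q_nx$ and $z_n=Q_n|x_n|^2-|x_{n+1}|^2\ge0$. If $t\in I_n$, then $P_t'x=Q_{n+1}P'_{t-3\cdot2^n}x_n$ and $t-3\cdot2^n\ge2^{n+1}$. By \eqref{KS}, and \eqref{var} with $h=2^n$,
\[
|D_tx|^2\le100\,Q_{n+1}z_n,\qquad t\in I_n .
\]

\subsubsection*{Step 2: Telescoping}
Take $y$, $N$ and $w_n$ as in Subsection \ref{weights}. By \eqref{KS} and Lemma \ref{dom}, $Q_{n+1}(y^\theta)\le y_{n+1}^\theta\lesssim p\,w_{n+1}$. Together with \eqref{w}, this gives for $-N\le n<N$
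\[
\tau\Big(y^\theta\int_{I_n}|D_tx|^2\frac{dt}t\Big)\lesssim p\,\tau(w_{n+1}z_n)\le p\,\big(\tau(w_n|x_n|^2)-\tau(w_{n+1}|x_{n+1}|^2)\big).
\]
The sum of the right-hand sides is at most $p\|w_{-N}\|_r\|x\|_p^2\lesssim p^2\|x\|_p^2$. The elements $y^\theta$ are dense in the positive part of the unit sphere of $L_r=(L_{p/2})^*$. Taking the supremum over $y$ and letting $N\to\infty$, we conclude that $\|G_c(x)\|_p\lesssim p\|x\|_p$.

\section{The upper estimate for $1<q<2$}\label{small}

We prove that $\beta_q\lesssim p$, where $p=q'$. In Steps 1 and 2 we keep $y$, $N$, $m_n$ and $w_n$ from Subsection \ref{weights}. For $t\in I_n$ with $-N\le n<N$ we write $W_t=w_{n+1}$. The union of these intervals is $J=[5\cdot2^{-N},5\cdot2^N)$.

\subsubsection*{Step 1: Splitting the derivative}
We find selfadjoint elements $\xi_t\in L_2$, $t\in J$, such that
\begin{equation}\label{xi}
D_ty=\xi_tW_t^{1/2}+W_t^{1/2}\xi_t\quad\text{and}\quad\int_J\|\xi_t\|_2^2\frac{dt}t\lesssim p .
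\end{equation}

Fix $t\in I_n$. Put $a=y_{n+1}$, $v=2^nP_t'y$ and $a_\pm=a\pm v/2$. By Lemma \ref{split}, the elements $a\pm v=(Q_n\pm2^nP'_{t-2^n})y_n$ are positive and have norm at most $\|y_n\|_q$. In particular $0\le a_\pm\le2a$. By \eqref{Young},
\[
\|y_n\|_q^q\ge\|a\pm v\|_q^q\ge\|a_\pm\|_q^q\pm\frac q2\,\tau(a_\pm^\kappa v).
\]
We add these two inequalities and use $\|a_+\|_q^q+\|a_-\|_q^q\ge2\|a\|_q^q$. Then \eqref{power} and the resolvent identity give
\begin{equation}\label{convex}
4\big(\|y_n\|_q^q-\|y_{n+1}\|_q^q\big)\ge\tau\big((a_+^\kappa-a_-^\kappa)v\big)=c\int_0^\infty\tau\big((a_-+\lambda)^{-1}v(a_++\lambda)^{-1}v\big)\lambda^\kappa\,d\lambda .
\end{equation}

Let $e_\lambda=\one_{[0,\lambda]}(m_{n+1})$. By Lemma \ref{key}(iii), $\|(a_\pm+\lambda)^{1/2}e_\lambda\|_\infty^2\le3\lambda$. Taking adjoints, this says that $(a_\pm+\lambda)^{-1}\ge e_\lambda/(3\lambda)$. Let $\mathsf L,\mathsf R$ be the commuting positive selfadjoint operators on $L_2$ of left and right multiplication by $m_{n+1}$. Then $e_\lambda ve_\lambda=\one_{[0,\lambda]}(\max\{\mathsf L,\mathsf R\})v$. So the right-hand side of \eqref{convex} is at least
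\[
\frac c9\int_0^\infty\|e_\lambda ve_\lambda\|_2^2\,\lambda^{-1-\theta}\,d\lambda=\frac c{9\theta}\,\big\|\max\{\mathsf L,\mathsf R\}^{-\theta/2}v\big\|_2^2 .
\]
Recall that $c/\theta\ge\kappa\ge1/p$, and note that $D_ty=2^{-n}tv$ with $2^{-n}t\le10$. By the spectral theorem, the limit
\[
\xi_t=\lim_{\varepsilon\downarrow0}\,(\varepsilon+\mathsf L^{\theta/2}+\mathsf R^{\theta/2})^{-1}D_ty
\]
exists in $L_2$, solves the equation in \eqref{xi}, and satisfies
\[
\|\xi_t\|_2^2\lesssim p\,\big(\|y_n\|_q^q-\|y_{n+1}\|_q^q\big).
\]
The formula also shows that $\xi_t$ is selfadjoint and measurable in $t$. Summing over $n$ proves \eqref{xi}.

\subsubsection*{Step 2: The column part}
Since $\frac12+\frac1{2r}=\frac1q$, we have $\xi_tW_t^{1/2}\in L_q$. Define
\begin{equation}\label{g}
g=4\int_JD_t\big(\xi_tW_t^{1/2}\big)\frac{dt}t .\qquad\text{Then}\quad \F g=0\quad\text{and}\quad g+g^*=4\int_JD_t^2y\,\frac{dt}t .
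\end{equation}
We claim that $\|G_c(g)\|_q\lesssim p$.

Let $s>0$, $t\in I_n\subset J$ and $h=(s+t)/4$. Since $D_tD_s=st(P'_{2h})^2$, two applications of \eqref{var} give
\[
|D_tD_sf|^2\le s^2t^2h^{-4}P_{2h}|f|^2,\qquad f\in L_p .
\]
Iterating \eqref{w} gives $P_\sigma W_t\le w_{-N}$ with $\sigma=2^{n+1}-2^{-N}$. As $t/10\le\sigma\le2h$, it follows from \eqref{Harnack} that $P_{2h}W_t\lesssim\frac{s+t}t\,w_{-N}$. Therefore
\[
\big\|(D_tD_sf)W_t^{1/2}\big\|_2=\tau\big(W_t|D_tD_sf|^2\big)^{1/2}\lesssim k(s,t)\,\tau(w_{-N}|f|^2)^{1/2},\qquad k(s,t)=\frac{s\,t^{1/2}}{(s+t)^{3/2}} .
\]
The kernel satisfies $\int_0^\infty k(s,t)\frac{ds}s=\int_0^\infty k(s,t)\frac{dt}t=2$. Let $(f_s)$ be a test function in \eqref{col} for $\|G_c(g)\|_q$. By the Cauchy-Schwarz inequality and Schur's test,
\begin{align*}
\Big|\int_0^\infty\tau(f_s^*D_sg)\frac{ds}s\Big|
&\le4\int_0^\infty\!\!\int_J\|\xi_t\|_2\,\big\|(D_tD_sf_s)W_t^{1/2}\big\|_2\,\frac{dt}t\frac{ds}s\\
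&\lesssim\Big(\int_J\|\xi_t\|_2^2\frac{dt}t\Big)^{1/2}\,\tau\Big(w_{-N}\int_0^\infty|f_s|^2\frac{ds}s\Big)^{1/2}.
\end{align*}
By \eqref{xi} and \eqref{w}, each of the last two factors is $\lesssim p^{1/2}$. This proves the claim.

\subsubsection*{Step 3: Passage to the limit}
Now let $y\in L_q^+$ be arbitrary with $\|y\|_q=1$. Apply Step 2 to norm one elements of $\mathcal S_+$ converging to $y$, each time with $N$ large enough. By \eqref{repr} and \eqref{g}, we obtain $g_j\in L_q$ with
\[
\F g_j=0,\qquad\|G_c(g_j)\|_q\lesssim p,\qquad g_j+g_j^*\to y-\F y .
\]
By \eqref{pair} and Section \ref{large}, $\|g_j\|_q\le4\beta_p\|G_c(g_j)\|_q$ is bounded. So a subsequence has a weak limit $g$. Then $y=(g+\F y)+g^*$, and lower semicontinuity gives
\[
\|G_c(g+\F y)\|_q=\|G_r(g^*)\|_q=\|G_c(g)\|_q\lesssim p .
\]
Thus $\|y\|_{q,P}\lesssim p$. Writing a general $x\in L_q$ as a combination of four positive elements, we get $\beta_q\lesssim p$.

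\begin{proof}[Proof of Theorem \ref{main}]
Sections \ref{large} and \ref{small} show that $\beta_p\lesssim\max\{p,p'\}$ for every $1<p<\infty$. The same bound for $\alpha_p$ follows from \eqref{dual}. The lower bounds are Proposition \ref{lower}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $1<q<2$ and $p=q'$. The argument for \eqref{dual} only requires a splitting of the function $t\mapsto D_ty$, where $y\in L_q$. So it also gives $\widetilde\alpha_q\le4\beta_p$ and $\alpha_p\le4\widetilde\beta_q$. Since $\widetilde\beta_q\le\beta_q$, the corollary follows from Theorem \ref{main}.
\end{proof}

\end{document}
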